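\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\FMS}{\mathrm{FMS}}
\newcommand{\FSS}{\mathrm{FSS}}
\newcommand{\sres}{s_{\mathrm{res}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{The role of the spectating spin in Efimov resonances of ultracold bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how the error of the fixed spectating spin approximation depends on the closed-channel thresholds and on the strength $\sres$ of a Feshbach resonance.
For two-state atoms with local pair potentials we prove that the error survives when the threshold is sent to infinity at fixed $\sres$. A single atom-molecule potential removes it in this limit.
For a narrow resonance with general spin structure we find that restoring the full spin space shifts the ground Efimov resonance by $-c_0$ times the change in the scattering length $A$ of an atom and the closed-channel molecule. The constant is universal and obeys $39<c_0<42$.
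We also solve the narrow-resonance problem at unitarity and zero energy exactly for arbitrary complex $A$. This gives the three-body parameter and the inelasticity parameter in closed form and extends the solution of Gogolin, Mora, and Egger, which is the case $A=0$.
\end{abstract}

\maketitle

\section{Introduction}

Three identical bosons with a diverging scattering length $a$ form an infinite series of Efimov trimers, whose sizes grow by factors of $e^{\pi/s_0}$ with $s_0\approx1.00624$ \cite{Efimov,BH}. Each trimer causes a resonance in three-body recombination when it reaches the three-atom threshold. The position $a_-$ of the lowest one is close to $-9.7\,r_{\rm vdW}$ for broad Feshbach resonances \cite{Wang12}, where $r_{\rm vdW}$ is the van der Waals length. At smaller resonance strength $\sres$ \cite{Chin} the spin structure of the atoms becomes important, as has been observed in $^{39}$K \cite{Chapurin}.

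Secker, Li, Mestrom, and Kokkelmans \cite{Secker} compared a Full Multichannel Spin (FMS) model of $^{39}$K with a Fixed Spectating Spin (FSS) model, in which two atoms interact only while the third has its incoming spin. The two models agreed at one Feshbach resonance and disagreed at two others, where the closed thresholds lie lower. The authors suggested that a large threshold difference may indicate the validity of the FSS model, and they called for a treatment that includes both this difference and $\sres$. Later calculations found that the FSS model also fails for the Efimov resonances \cite{Kraats1,Kraats2} and for elastic three-body scattering \cite{Li26} in $^7$Li. Model studies show a related sensitivity to the closed channel \cite{Secker2,Tempest,Naidon}. To our knowledge, FMS and FSS models have so far been compared only numerically.

Analytical results exist for narrow resonances. Petrov \cite{Petrov} showed that the three-body parameter is then set by a two-body length $R^*$, and Gogolin, Mora, and Egger \cite{GME} calculated it exactly. Their model has no direct interaction between an atom and the closed-channel molecule. Such an interaction has been considered for relaxation in Fermi mixtures \cite{Levinsen} and for bosons near a zero crossing of $a$ \cite{Pricoupenko}. Closest to the present work, Wang, D'Incao, and Esry \cite{WDE} introduced a complex short-range three-body scattering length for a single-channel shape resonance. They showed that it moves the Efimov features and that the inelasticity parameter $\eta$ scales as $1/R^*$. Their formulas rest on piecewise hyperradial potentials, omit a Coulomb-like term, and contain two matching constants fitted to numerical data.

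In this work, we show that a large threshold difference does not make the FSS model accurate, and we identify the term that is missing. We then derive the resulting error for narrow resonances, without fitted matching constants. Section~\ref{sec:H} defines the spin models, and Section~\ref{sec:rec} reduces both to an exact atom-molecule equation. Section~\ref{sec:res} contains the results and Section~\ref{sec:con} the conclusions. The derivations are completed in the appendices.

\section{Theory}

\subsection{The multichannel three-body Hamiltonian}
\label{sec:H}

We set $\hbar$ and the atomic mass to one. The incoming spin state of an atom is called $|0\rangle$, and energies are measured from the $|000\rangle$ threshold. We assume that all other three-atom spin channels coupled to $|000\rangle$ are closed, and we write $\Delta>0$ for their lowest threshold. The models of Ref.~\cite{Secker} are
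\begin{equation}
H^{\FMS}=H_0+\sum_{i<j}V_{ij},\quad
H^{\FSS}=H_0+\sum_{i<j}V_{ij}n_k .
\label{H}
\end{equation}
Here $H_0$ contains the kinetic and spin energies, and $n_k$ projects the spectator of the pair $(ij)$ on $|0\rangle$. The pair potential is a matrix in spin space. For alkali-metal atoms it has a spin-independent tail $-C_6/r^6$.

The Feshbach resonance is due to a bare molecule $|m\rangle$. This is a normalized $s$-wave bound state of the pair Hamiltonian with the $|00\rangle$ channel deleted. For an isolated resonance at energy detuning $\nu$ one has \cite{Chin,Petrov}
\begin{equation}
a=a_{\rm bg}-\frac{1}{R^*\nu},\qquad \sres=\frac{\bar a}{R^*},
\label{a}
\end{equation}
with $\bar a\approx0.956\,r_{\rm vdW}$. These quantities are the same in both models.

If we delete $|000\rangle$ from Eq.~(\ref{H}), the bare molecule is stable and can collide with an atom in state $|0\rangle$. We call the $s$-wave scattering length of that collision $A^{\FMS}$ or $A^{\FSS}$. Relaxation to deeper dimers gives ${\rm Im}\,A\le0$. The two collision problems differ already at large atom-molecule distance $\rho$. Taking the expectation value of the tails of $V_{13}$ and $V_{23}$ in $|m\rangle$ gives the potentials
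\begin{equation}
U^{\FMS}\simeq-\frac{2C_6}{\rho^6},\qquad
U^{\FSS}\simeq-\frac{\bar nC_6}{\rho^6},
\label{tail}
\end{equation}
where $\bar n=\langle m|n_1+n_2|m\rangle$. Since $|m\rangle$ has no $|00\rangle$ component, $\bar n\le1$. The FSS model therefore omits at least half of this attraction, whatever the value of $\Delta$.

\subsection{Three-body recombination resonances}
\label{sec:rec}

At large negative $a$ the recombination rate has the form \cite{BH}
\begin{equation}
K_3\propto\frac{a^4\sinh2\eta}{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta}.
\end{equation}
We define the position and width of a resonance through the pole at $a=a_-e^{-\ii\eta/s_0}$. There the homogeneous Faddeev equation
\begin{equation}
\psi=G_0\mathcal TP\psi
\label{Fad}
\end{equation}
has a solution at energy $0+\ii0$. In this equation $G_0$ is the free Green's operator, $P=P_++P_-$ is the sum of the cyclic permutations, and $\mathcal T$ is the pair transition operator.

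For a spectator in $|0\rangle$ with relative momentum $\mathbf q$, $\mathcal T$ is the two-body operator $t(e)$ at $e=-3q^2/4+\ii0$. Let $h$ be the pair Hamiltonian and $G_\perp(e)$ the resolvent of its restriction to the states orthogonal to $|m\rangle$. Block inversion of $e-h$ gives
\begin{equation}
t=V+VG_\perp V+|\gamma\rangle D\langle\gamma| ,
\label{split}
\end{equation}
with $D=\langle m|(e-h)^{-1}|m\rangle$, $|\gamma\rangle=V(1+G_\perp h)|m\rangle$, and $\langle\gamma|=\langle m|(1+hG_\perp)V$.

We collect everything in $\mathcal T$ except the last term of Eq.~(\ref{split}) in a background operator $\mathcal T_{\rm bg}$. Then $\mathcal T^{\FMS}_{\rm bg}=\mathcal T^{\FSS}_{\rm bg}+\mathcal T_x$, where $\mathcal T_x$ acts when the spectator is not in $|0\rangle$. As in the quasiparticle method of Alt, Grassberger, and Sandhas (AGS) \cite{AGS}, we introduce the atom-molecule amplitude $\beta(\mathbf q)=D\langle\gamma,\mathbf q|P|\psi\rangle$. Equation~(\ref{Fad}) gives $\psi=(1-G_0\mathcal T_{\rm bg}P)^{-1}G_0|\gamma\rangle\beta$, so that
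\begin{equation}
D^{-1}\beta=Z\beta,\qquad Z=\langle\gamma|\Omega G_0|\gamma\rangle,
\label{am}
\end{equation}
with $\Omega=P(1-G_0\mathcal T_{\rm bg}P)^{-1}$. By the resolvent identity, the two models differ only by
\begin{equation}
Z^{\FMS}-Z^{\FSS}=\langle\gamma|\Omega^{\FSS}G_0\mathcal T_x\Omega^{\FMS}G_0|\gamma\rangle .
\label{Zdiff}
\end{equation}

The threshold argument of Ref.~\cite{Secker} uses that $G_0$ is of order $1/\Delta$ in a closed channel. On resonance, however, $G_0|\gamma\rangle\simeq G_0V|m\rangle=|m\rangle$ in the closed channels. The potential that binds the molecule compensates the small factor, so Eq.~(\ref{Zdiff}) need not decrease with $\Delta$.

\section{Results}
\label{sec:res}

We first take the limit of a large threshold difference in a model where it can be controlled rigorously. Each atom has states $|0\rangle$ and $|1\rangle$ with energies $0$ and $\Delta/2$. The pair potential is
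\begin{align}
V={}&v|00\rangle\langle00|+v_c|11\rangle\langle11|
+w\big(|00\rangle\langle11|+{\rm h.c.}\big)\nonumber\\
&+u\big(|01\rangle\langle01|+|10\rangle\langle10|\big)\nonumber\\
&+u_x\big(|01\rangle\langle10|+{\rm h.c.}\big).
\label{V}
\end{align}
All coefficients are real, bounded, radial functions that vanish at infinity, and $u$ is Lipschitz continuous. We write a bosonic state as $\psi_o|000\rangle+3^{-1/2}(1+P)\psi_c|110\rangle$. On $(\psi_o,\psi_c)$ the Hamiltonian is
\begin{equation}
H=\begin{pmatrix}
T+\sum v(r_{ij})&3^{-1/2}(1+P)w\\
\sqrt3\,w&T+v_c+\Delta+Y
\end{pmatrix}.
\label{block}
\end{equation}
Here $T$ is the kinetic energy, $v_c$ and $w$ depend on $r_{12}$, and permutations act on the coordinates only. The FSS model has $Y=0$, while
\begin{equation}
Y^{\FMS}=\sum_{i=1,2}\big[u(r_{i3})+u_x(r_{i3})P_{i3}\big],
\end{equation}
where $P_{i3}$ exchanges atoms $i$ and $3$.

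To raise the threshold while keeping the resonance, we fix $v$, $u$, and $u_x$, which may have van der Waals tails, and set
\begin{equation}
v_c=\ell^{-2}\hat v(r/\ell),\qquad w=g\,\ell^{-3/2}\hat w(r/\ell).
\label{scale}
\end{equation}
The functions $\hat v$ and $\hat w$ have compact support. The operator $-\nabla^2+\hat v$ has a normalized ground state $\hat m$ of energy $-1$, and $\int\hat w\hat m\,d^3r=1$. The molecule is $m(r)=\ell^{-3/2}\hat m(r/\ell)$, and a fixed detuning requires $\Delta=\ell^{-2}+O(\ell^{-1})$. The constant $g$ fixes the resonance strength. For $v=0$ the limiting value is $R^*=4\pi/g^2$, so every $\sres$ can be realized.

In Appendix~\ref{A} we prove that, for a sufficiently large fixed $\kappa$,
\begin{equation}
\Big\|\frac1{H+\kappa^2}-I\frac{1}{H_\infty[U]+\kappa^2}I^\dagger\Big\|=O(\Delta^{-1/4}),
\label{limit}
\end{equation}
where $I(\psi_o,\beta)=(\psi_o,m\beta)$. The limit $H_\infty[U]$ is the two-channel Hamiltonian of Ref.~\cite{GME} with a pointlike molecule, supplemented by $v$ between the atoms and by the atom-molecule potential
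\begin{equation}
U^{\FMS}(\rho)=2u(\rho),\qquad U^{\FSS}=0 .
\label{U}
\end{equation}
The matrix element of the spin-exchange term $u_x$ between atom-molecule states is $O(1/\Delta)$, in line with the expectation of Ref.~\cite{Secker}. The direct term $u$ is not suppressed. The same proof shows how to repair the approximation: adding $Y=2u(\rho)$ to the FSS model gives it the same limit as the FMS model.

The difference in Eq.~(\ref{U}) is visible in $a_-$. For $v=0$ the zero-energy equation of $H_\infty[U]$ is
\begin{align}
&\Big(-\frac1a+\frac{\sqrt3}{2}q+\frac34R^*q^2\Big)\beta(\mathbf q)+R^*(U\beta)(\mathbf q)\nonumber\\
&\qquad=\frac1{\pi^2}\int\frac{\beta(\mathbf q')\,d^3q'}{q^2+q'^2+\mathbf q\cdot\mathbf q'} .
\label{STM}
\end{align}
At $U=0$ its ground resonance is known to lie at \cite{Nishida,GvK}
\begin{equation}
\tau_0^2\equiv4R^*/|a_-|=0.366\ldots,
\label{tau}
\end{equation}
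that is, at $a_-\approx-10.9R^*$. Let $\beta_0$ be the corresponding normalized solution. For $v=0$ and an attractive $u\le0$ that is not identically zero, Appendix~\ref{A} shows that the ground resonance positions of both models converge and that
\begin{align}
&\lim_{\Delta\to\infty}\Big(\frac1{|a_-^{\FMS}|}-\frac1{|a_-^{\FSS}|}\Big)\nonumber\\
&\qquad\ge2R^*\int|u(\rho)|\,|\beta_0(\rho)|^2\,d^3\rho>0 .
\label{gap}
\end{align}
This holds at every $\sres$. A large threshold difference alone therefore cannot guarantee that the FSS model is accurate.

A broad resonance does limit the error. Take any potentials in Eq.~(\ref{V}) for which the ground trimer appears at a finite $\Delta=\Delta_-$, before any dimer is bound. Then $\Delta_-$ is the smallest $\Delta$ with $H\ge0$. We have $\|Y\|\le Y_0\equiv2\max|u|+2\max|u_x|$, and $Y$ occupies the same block of Eq.~(\ref{block}) as $\Delta$. Hence
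\begin{equation*}
H^{\FSS}(\Delta-Y_0)\le H^{\FMS}(\Delta)\le H^{\FSS}(\Delta+Y_0).
\end{equation*}
The two values of $\Delta_-$ thus differ by at most $Y_0$. For a resonance described by Eq.~(\ref{a}) this means
\begin{equation}
\Big|\frac1{a_-^{\FMS}-a_{\rm bg}}-\frac1{a_-^{\FSS}-a_{\rm bg}}\Big|\le\frac{\bar a\,Y_0}{\sres},
\label{broad}
\end{equation}
independently of the threshold difference.

We now return to the general Hamiltonians (\ref{H}), with any number of spin states and deep dimers, and consider a narrow resonance. This limit is defined by multiplying the couplings between $|00\rangle$ and the other pair states by $g\to0$, so that $R^*\propto g^{-2}$. We assume that the background is nonresonant. That is, $a_{\rm bg}$ is finite, $\Omega$ exists at $g=0$, and only the threshold of $|m\rangle$ plus an atom in $|0\rangle$ meets the three-atom threshold. Let $r_0$ be the largest length associated with this background, including $r_{\rm vdW}$ and $\Delta^{-1/2}$.

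In Appendix~\ref{B} we expand Eq.~(\ref{am}) in $r_0/R^*$. To first order, the only term that distinguishes the models is a contact potential $U=3\pi A\,\delta(\boldsymbol\rho)$ in Eq.~(\ref{STM}). For the ground resonance we obtain
\begin{align}
a_-^{\FMS}-a_-^{\FSS}&=-c_0\,{\rm Re}\big(A^{\FMS}-A^{\FSS}\big)+o(r_0),
\label{main}\\
\eta&=s_0c_0\frac{|{\rm Im}\,A|}{|a_-|}+o(r_0/R^*),
\label{eta}
\end{align}
as $R^*\to\infty$ at finite $A$. Equation~(\ref{eta}) holds for each model with its own $A$. The constant $c_0$ is the same for all species, spin structures, and thresholds. Using Eq.~(\ref{tau}) as the only numerical input, we prove that
\begin{equation}
39<c_0<42 .
\label{c0}
\end{equation}

Equation~(\ref{main}) separates the two parameters discussed in Ref.~\cite{Secker}. The thresholds enter only through $A$. The absolute error of the FSS model tends to a constant as $\sres\to0$, so its relative error is linear in $\sres$. The prefactor is large: an error of one $r_{\rm vdW}$ in $A$ moves the Efimov resonance by about $40\,r_{\rm vdW}$.

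When the atom-molecule collision is itself resonant, $|A|$ can reach $R^*$ and must be kept to all orders. Equation~(\ref{STM}) with $U=0$ then holds for $\rho\gg r_0$. It is supplemented by the short-distance condition
\begin{equation}
\beta(\rho)\propto\frac1\rho-\frac{4\Lambda}{\sqrt3\pi R^*}\ln\frac\rho{r_c}-\frac1A+o(1),
\label{bc}
\end{equation}
where $\Lambda=4\pi/(3\sqrt3)-1$. The logarithm is generated by atom exchange in the open channel. As for a Coulomb-modified scattering length, it requires a microscopic reference length $r_c$, which depends on the model and may be complex.

We solve this problem exactly at $1/a=0$ in Appendix~\ref{C}. The solution fixes the three-body parameter, and with it the resonances $a_-^{(n)}$ of the highly excited trimers. For $A=0$ they lie at $a_0^{(n)}\simeq-12.90\,R^*e^{n\pi/s_0}$ \cite{GME}. For arbitrary complex $A$ we find, as $n\to\infty$,
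\begin{align}
&\cot\Big[s_0\ln\frac{a_-^{(n)}}{a_0^{(n)}}-\ii\eta\Big]\nonumber\\
&\qquad=\frac{R^*}{\sigma A}+\frac{\tanh\pi s_0}{\pi}\ln\frac{\zeta R^*}{r_c},
\label{exact}
\end{align}
where $\zeta$ is the pure number in Eq.~(\ref{zeta}) and
\begin{equation}
\sigma=\frac4{\sqrt3}\Big(\frac{4\pi}{3\sqrt3}-1\Big)\coth\pi s_0\approx3.287 .
\label{sigma}
\end{equation}
Without loss, the right-hand side of Eq.~(\ref{exact}) takes every real value as $1/A$ is varied. The FMS resonances can then lie anywhere in the Efimov period, even for an arbitrarily narrow Feshbach resonance.

For $|A|\ln(R^*/r_0)\ll R^*$ the length $r_c$ drops out, and
\begin{equation}
\ln\frac{a_-^{(n)}}{a_0^{(n)}}\simeq\frac{\sigma\,{\rm Re}\,A}{s_0R^*},\qquad
\eta\simeq\frac{\sigma|{\rm Im}\,A|}{R^*}.
\label{lin}
\end{equation}
At $A\sim r_0$ there is also a real shift of the same order that is common to both models. It cancels in their difference, so Eq.~(\ref{main}) holds for highly excited trimers with $c_0$ replaced by $42.1\,e^{n\pi/s_0}$. Extrapolated to $n=0$, this is close to the independently derived Eq.~(\ref{c0}).

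As an application, suppose that $\Delta$ is large, so that the molecule is much smaller than $r_{\rm vdW}$, and that every close atom-molecule encounter is inelastic. A fully absorbing van der Waals potential has a scattering length equal to $1-\ii$ times its own $\bar a$, which scales as the fourth root of reduced mass times $C_6$ \cite{IJ}. For $\bar n>0$, Eq.~(\ref{tail}) then gives
\begin{align}
A^{\FMS}&=(1-\ii)(8/3)^{1/4}\,\bar a,\nonumber\\
A^{\FSS}&=(1-\ii)(4\bar n/3)^{1/4}\,\bar a .
\end{align}
Under this assumption the FSS model underestimates $|a_-|$ at a narrow resonance by at least $7.9\,\bar a$. The FMS width follows without a free parameter. It lies between $4.5\,\sres$ and $5.0\,\sres$ for the ground resonance and tends to $4.2\,\sres$ for the excited ones.

\section{Conclusion and outlook}
\label{sec:con}

We have shown that the FSS approximation discards a direct atom-molecule interaction that large thresholds do not suppress. For the two-state model we proved that the resulting error persists as $\Delta\to\infty$, and we bounded it by a multiple of $1/\sres$. For narrow resonances with general spin structure, the leading error is fixed by one complex scattering length through Eqs.~(\ref{main}) and (\ref{eta}). That length belongs to a collision at energy and length scales unrelated to $R^*$, so it can be calculated without resolving the Efimov state. Equation~(\ref{exact}) extends the exact narrow-resonance three-body parameter to all values of $A$.

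These results have different scopes. The operator estimates apply to the model (\ref{V}), and the bound (\ref{broad}) is too weak to be quantitative for deep molecular potentials. For general potentials, the reduction to a contact interaction is an asymptotic low-energy expansion, for which we give the order of the remainder but no rigorous bound. The $^{39}$K resonances of Ref.~\cite{Secker} have intermediate strength, so we obtain no new value of $a_-$ for them. It would be useful to test whether an FSS model with the tail (\ref{tail}) restored reproduces the FMS results in that regime.

\appendix

\section{Details for Eqs.~(\ref{limit}) and (\ref{gap})}
\label{A}

We compare explicit resolvents, as is customary for zero-range limits \cite{Basti}. We set $v=0$ until stated otherwise and write $R^*=4\pi/g^2$.

Consider first a pair at energy $-E\le0$. Eliminating its open channel leaves
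\begin{equation*}
F_2(E)=-\nabla^2+v_c+\Delta+E-S(E),
\end{equation*}
with $S(E)=w(-\nabla^2+E)^{-1}w$. The free resolvent has the kernel $e^{-\sqrt Er}/4\pi r$, and $\|w\|_2$ is independent of $\ell$. Hilbert-Schmidt estimates therefore give, uniformly in $E$,
\begin{equation*}
\|S(E)\|=O(\ell^{-1}),\quad\|S(E)-S(0)\|=O(\sqrt E).
\end{equation*}
From $|(1-e^{-\sqrt Er})/r-\sqrt E|\le Er/2$ and $\int wm\,d^3r=g$ we also get
\begin{equation*}
\langle m|S(0)-S(E)|m\rangle=\sqrt E/R^*+O(\ell E).
\end{equation*}

Let $N(E)$ be the block of $F_2$ orthogonal to $m$, and let $z(E)$ be the part of $S(E)m$ orthogonal to $m$. The gap above $m$ is proportional to $\ell^{-2}$. For $\Delta=\ell^{-2}+O(\ell^{-1})$ and small $\ell$ we thus have $N\ge E+\delta\ell^{-2}$ with a fixed $\delta>0$. Block inversion gives
\begin{align}
F_2^{-1}&=N^{-1}+\frac{|m+N^{-1}z\rangle\langle m+N^{-1}z|}{d_\ell},\nonumber\\
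d_\ell&=\Delta-\ell^{-2}+E-\langle m|S|m\rangle-\langle z|N^{-1}|z\rangle .
\label{F2}
\end{align}
Here $\|N^{-1}z\|=O(\ell)$. The last term of $d_\ell$ is $O(1)$. By the resolvent identity it differs from its value at $E=0$ by $O(\ell\sqrt E+\ell^2E)$.

We fix the detuning by requiring $d_\ell(0)=\nu$. Since $d_\ell(0)$ increases with $\Delta$, this determines $\Delta=\ell^{-2}+O(\ell^{-1})$. The estimates above then give
\begin{equation*}
d_\ell=d+O\big(\ell E+\ell\sqrt E\big),\quad d=\nu+E+\sqrt E/R^* .
\end{equation*}
In particular, $a=-\langle w|F_2(0)^{-1}|w\rangle/4\pi$ tends to $-1/(R^*\nu)$.

For three atoms at energy $-\kappa^2$ we put $E=\kappa^2+3q^2/4$ and $\omega=1+E$. We assume that either $\kappa$ is large or $\nu>0$, so that $d/\omega$ has a positive lower bound. Equation~(\ref{F2}) then implies
\begin{equation}
\big\|\omega^{3/4}\big(F_2^{-1}-|m\rangle d^{-1}\langle m|\big)\big\|=O(\ell^{1/2}),
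\label{e1}
\end{equation}
where the largest contribution comes from $\omega^{3/4}N^{-1}$.

Let $G=(T+\kappa^2)^{-1}$. Eliminating $\psi_o$ from Eq.~(\ref{block}) leaves $F=F_2-X+Y$ with $X=wGPw$. The kernel of $X$ in $(\mathbf q,\mathbf q')$ is an operator on the pair coordinate, whose norm is at most a constant times $\|w\|_2^2/(q^2+q'^2)$. It follows that
\begin{equation}
\|\omega^{-3/8}(X-Y)\omega^{-3/8}\|=O(1),
\label{e2}
\end{equation}
uniformly in $\ell$ and $\kappa$. Indeed, $Y$ is bounded, and the squared weighted kernel of $X$ is integrable. Its singularity at the origin is of fourth order in six dimensions, and elsewhere it is bounded by a multiple of $[(1+q^2)(1+q'^2)]^{-7/4}$.

The kernel of $\langle m|X|m\rangle$ is $X_0\,\chi(\ell p)\chi(\ell p')$, where
\begin{equation*}
X_0=\frac{1}{\pi^2R^*(\kappa^2+q^2+q'^2+\mathbf q\cdot\mathbf q')},
\end{equation*}
$p=|\mathbf q'+\mathbf q/2|$, and $p'=|\mathbf q+\mathbf q'/2|$. The function $\chi$ is the Fourier transform of $\hat w\hat m$. It is bounded and Lipschitz continuous with $\chi(0)=1$, so the product of form factors is $1+O([\ell(q+q')]^{1/2})$. With weights $\omega^{-1/2}$, the square of the error kernel is $O(\ell)$ times the same integrable bound as before.

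The direct part of $\langle m|Y^{\FMS}|m\rangle$ is
\begin{equation*}
2\int m(r)^2\,u(|\boldsymbol\rho+\mathbf r/2|)\,d^3r=2u(\rho)+O(\ell).
\end{equation*}
The exchange part has a kernel in $(\boldsymbol\rho,\boldsymbol\rho')$ bounded by a multiple of $|m(r)m(r')|$, where $(\mathbf r,\mathbf r')$ is an invertible linear function of $(\boldsymbol\rho,\boldsymbol\rho')$. By H\"older's inequality its matrix elements are at most a constant times $\|m\|_{6/5}^2\|\beta\|_6\|\beta'\|_6$. Since $\|m\|_{6/5}=O(\ell)$, Sobolev's inequality makes this part $O(\ell^2)$ between weights $\omega^{-1/2}$. Altogether,
\begin{align}
&\big\|\omega^{-1/2}\big(\langle m|X-Y|m\rangle-X_0+U\big)\omega^{-1/2}\big\|\nonumber\\
&\qquad=O(\ell^{1/2}).
\label{e3}
\end{align}

For large $\kappa$ and small $\ell$, the norm of $\omega^{3/4}F_2^{-1}$ is small. The Neumann series of $F^{-1}$ in $X-Y$ then converges geometrically by Eq.~(\ref{e2}). Inserting first Eq.~(\ref{e1}) and then Eq.~(\ref{e3}) gives
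\begin{equation*}
F^{-1}=|m\rangle(d-X_0+U)^{-1}\langle m|+O(\ell^{1/2}).
\end{equation*}
With $B=3^{-1/2}(1+P)Gw$, the full resolvent is
\begin{equation}
\frac1{H+\kappa^2}=
\begin{pmatrix}G+BF^{-1}B^\dagger&-BF^{-1}\\-F^{-1}B^\dagger&F^{-1}\end{pmatrix}.
\label{resolvent}
\end{equation}
The operator $B$ is bounded uniformly in $\ell$, because $\|Gw\|\le\|w\|_2/\sqrt{8\pi\kappa}$. In $B|m\rangle$ we may replace $\chi(\ell p)$ by one with an error $O(\ell^{1/2})$, since $\int|\chi(\ell p)-1|^2p^{-4}d^3p=O(\ell)$. The resulting operator on $(\psi_o,\beta)$ is positive and injective. It is the resolvent of the two-channel model with contact coupling and defines $H_\infty[U]$ at $v=0$. Finally, $\sum v(r_{ij})$ is bounded and acts only on $\psi_o$, which $I$ leaves unchanged. A further Neumann series at large $\kappa$ includes it and proves Eq.~(\ref{limit}).

To prove Eq.~(\ref{gap}), we take $v=0$, $\nu>0$, and $\kappa\to0$. Then $H\ge0$ exactly when $F\ge0$, or equivalently when
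\begin{equation*}
F_2^{-1/2}(X-Y)F_2^{-1/2}\le1 .
\end{equation*}
By Eqs.~(\ref{e1})--(\ref{e3}) and the norm continuity of the square root, this operator approaches $d^{-1/2}(X_0-U)d^{-1/2}$, embedded along $|m\rangle$, in norm. The latter operator is compact, so its largest positive eigenvalue is strictly decreasing in $\nu$. The detuning $\nu_-$ at which that eigenvalue equals one is therefore the limit of the detunings at which the ground trimer appears. Using $\beta_0$ as a trial function in $d-X_0+2u$ gives $\nu_-^{\FMS}\ge\nu_-^{\FSS}+2\langle\beta_0||u||\beta_0\rangle$. Equation~(\ref{gap}) follows from $1/|a|=R^*\nu$.

\section{Details for Eqs.~(\ref{main})--(\ref{c0})}
\label{B}

For $q,q'\ll1/r_0$, and with the measure $d^3q'/(2\pi)^3$, the terms of Eq.~(\ref{am}) are
\begin{align}
D^{-1}&=-\nu-\frac34q^2-\frac{\sqrt3q}{2R^*}+O\Big(\frac{r_0q^2}{R^*}\Big),\nonumber\\
Z&=-\frac{8\pi/R^*}{q^2+q'^2+\mathbf q\cdot\mathbf q'}+Z_{\rm cl}+Z_1 .
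\label{expand}
\end{align}
The first line is the two-body threshold expansion and is common to both models. The first term of $Z$ describes the exchange of a free atom in $|000\rangle$, with a squared vertex $4\pi/R^*$ fixed by two-body unitarity. The kernel $Z_{\rm cl}$ is that of the problem with $|000\rangle$ deleted. Each remaining term enters and leaves $|000\rangle$ at least once, so $Z_1$ carries a factor $g^2\propto1/R^*$.

One background collision in $|000\rangle$ contributes to $Z_1$ at order $r_0/(R^*q)$. Two collisions contribute at order $(r_0^2/R^*)\ln(qr_0)$. These singular terms are the same in both models. To see this, note that in Eq.~(\ref{Zdiff}) $\mathcal T_x$ acts on a closed-channel part of an FSS Faddeev component. Its spectator is therefore within a distance of order $r_0$ of one member of the interacting pair, and all three atoms are close together. In that region the nonresonant background wave functions have finite limits as $q,q'\to0$. Hence $Z_1^{\FMS}-Z_1^{\FSS}$ stays bounded and is of order $r_0^2/R^*$.

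The kernel $Z_{\rm cl}$ is not weak. Its iteration with the bare propagator $-4/(3q^2)$ is, however, the AGS series for the atom-molecule collision at threshold. The reduced mass is $2/3$, so this series sums to $3\pi A$.

At the momenta $q\sim1/R^*$ of the trimer, every integration supplies a factor $R^{*-3}$. The explicit terms of Eq.~(\ref{expand}) act at order $R^{*-2}$ and give Eq.~(\ref{STM}) with $U=0$. At order $R^{*-3}$ there are the contact term $3\pi A$, the two-body corrections, and the single background collision. The last two are real and common to both models. All further terms are of order $R^{*-4}$, up to logarithms. First-order shifts are additive, so only the contact term contributes to Eqs.~(\ref{main}) and (\ref{eta}).

To calculate its effect we write $\beta=f(x)/q^2$ with $x=\sqrt3R^*q/2$. The $s$-wave part of Eq.~(\ref{STM}) becomes
\begin{equation}
\Big(x-\frac{R^*}{ax}+1-K\Big)f=-\frac{4A\,x}{\sqrt3\pi R^*}\int_0^\infty f\,dx' ,
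\label{fx}
\end{equation}
to be used at first order in $A$. The operator $K$ is a convolution in $\ln x$ with the kernel
\begin{equation*}
k(\xi)=\frac4{\sqrt3\pi}\ln\frac{2\cosh\xi+1}{2\cosh\xi-1}.
\end{equation*}
For $|{\rm Re}\,s|<1$ it obeys $(1-K)x^{-s}=\lambda(s)x^{-s}$, with \cite{BH,GME}
\begin{equation}
\lambda(s)=1-\frac{8\sin(\pi s/6)}{\sqrt3\,s\cos(\pi s/2)},\quad\lambda(0)=-\Lambda .
\end{equation}

We put $\tau=2\sqrt{R^*/|a|}$ and $x=\tau e^\xi/2$. For $A=0$, Eq.~(\ref{fx}) is the eigenvalue problem
\begin{equation}
(K-1)f=\tau f\cosh\xi ,
\label{eig}
\end{equation}
which is self-adjoint with the weight $\cosh\xi$. Its largest eigenvalue is $\tau_0$. Since $k>0$, the corresponding eigenfunction is positive and nondegenerate, and hence even. Integrating Eq.~(\ref{eig}) gives $\int f\,dx=(\Lambda/2)\int f\,d\xi$. First-order perturbation theory in Eq.~(\ref{fx}) then yields $\delta\tau=-\Lambda^2QA/(\sqrt3R^*)$, where
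\begin{equation*}
Q=\frac{\big(\int f\,d\xi\big)^2}{\pi\int f^2\cosh\xi\,d\xi}.
\end{equation*}
Since $a=-4R^*/\tau^2$, the complex resonance position moves by $-c_0A$ with
\begin{equation}
c_0=\frac{8\Lambda^2}{\sqrt3\,\tau_0^3}\,Q .
\label{c0Q}
\end{equation}
The real and imaginary parts of this shift give Eqs.~(\ref{main}) and (\ref{eta}).

The number $Q$ is the squared overlap of the normalized functions $f$ and $\sech\xi$ in the weighted inner product. Thus $Q\le1$. A lower bound follows from Eckart's argument \cite{Eckart}, which needs a trial expectation value and a spectral gap.

The Fourier transform of $\sech\xi$ is $\pi\sech(\pi t/2)$. We also use the integral $\int\cosh(\alpha\xi)\sech^3\xi\,d\xi=\frac\pi2(1-\alpha^2)\sec\frac{\pi\alpha}{2}$. In the unweighted inner product they give
\begin{equation*}
\langle\sech|K|\sech\rangle=\frac{2\pi^2}{\sqrt3}\int_0^{1/3}\frac{1-\alpha^2}{\cos(\pi\alpha/2)}\,d\alpha>3.83,
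\end{equation*}
where the inequality follows from $\sec y\ge1+y^2/2+5y^4/24$. The Rayleigh quotient of $\sech\xi$ in Eq.~(\ref{eig}) therefore exceeds $1.83/\pi$.

For the gap, let $W=(1+\frac15\cosh\xi)^{-1}$. The operator $W^{1/2}KW^{1/2}$ is positive, because $1-\lambda(\ii t)>0$. Its trace on even functions is
\begin{equation*}
\frac12\int W(\xi)\,[k(0)+k(2\xi)]\,d\xi<2.40 .
\end{equation*}
Here we used $k(0)<0.808$, $W\le5/6$, $\int k\,d\xi=1+\Lambda<2.419$, and $\int W d\xi=(5/\sqrt6)\,{\rm arccosh}\,5<4.680$. The trial function $W^{-1/2}\sech\xi$ shows that the largest eigenvalue exceeds $3.83/(2+\pi/5)>1.45$. All other even eigenvalues are then below one. By the min-max principle, the even spectrum of Eq.~(\ref{eig}) apart from $\tau_0$ does not exceed $1/5$. Consequently
\begin{equation*}
1.83/\pi<Q\tau_0+(1-Q)/5 .
\end{equation*}
With $0.366\le\tau_0^2\le0.367$ this gives $Q>0.94$, and the prefactor in Eq.~(\ref{c0Q}) lies between $41.7$ and $42$. This proves Eq.~(\ref{c0}).

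\section{Details for Eq.~(\ref{exact})}
\label{C}

For $r_0\ll\rho\ll R^*$ the amplitude is $1/\rho-1/A$ at leading order. The term $1/\rho$ corresponds to a constant $f$. Since $\lambda(0)=-\Lambda$, the term $\sqrt3q/2$ and the exchange term of Eq.~(\ref{STM}) together map it to $-\sqrt3\Lambda/(\pi\rho^2)$. The first correction therefore obeys $\nabla^2\delta\beta=-b/(R^*\rho^2)$, with $b=4\Lambda/(\sqrt3\pi)$. Its solution is the logarithm in Eq.~(\ref{bc}). The integration constant $r_c$ is fixed by the order-$g^2$ correction at $\rho\lesssim r_0$.

The $1/\rho$ singularity acts as a point source. At $1/a=0$ we therefore need the bounded solutions of
\begin{equation}
(x+1-K)f=f_\infty x ,
\label{source}
\end{equation}
where $f_\infty$ is a constant. The case $f_\infty=0$ was solved by a Mellin transformation in Ref.~\cite{GME}. We follow that approach, which has also been used for the source of three incoming atoms in the zero-range model \cite{MGE}.

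Let $y=f-f_\infty$. Equation~(\ref{source}) first gives $y=O(1/x)$ at large $x$, and then
\begin{equation*}
xy-\Lambda f_\infty=-(1-K)y=O(x^{-1}\ln x).
\end{equation*}
The transform $\tilde y(s)=\int_0^\infty x^{s-1}y\,dx$ therefore extends from $0<{\rm Re}\,s<1$ to $0<{\rm Re}\,s<2$. It is bounded at large $|{\rm Im}\,s|$, and its only pole is at $s=1$, with residue $-\Lambda f_\infty$. It satisfies
\begin{equation}
\tilde y(s+1)=-\lambda(s)\,\tilde y(s).
\label{diff}
\end{equation}

In $|{\rm Re}\,s|<3$ the only zeros of $\lambda$ are $\pm\ii s_0$ and its only poles are $\pm1$ \cite{GME}. The function $M(s)=\lambda(s)(s^2-1)/(s^2+s_0^2)$ is thus analytic and nonzero in that strip. It is positive on the imaginary axis, and $\ln M=O(s^{-2})$. For $0<{\rm Re}\,s<1$ we define
\begin{equation*}
J(s)=\frac12\int_{-\infty}^\infty\ln M(\ii t)\,\cot[\pi(\ii t-s)]\,dt .
\end{equation*}
Shifting the contour continues $J$ analytically and gives $J(s+1)-J(s)=\ln M(s)$. Hence
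\begin{equation}
C(s)=\frac{\Gamma(s+\ii s_0)\Gamma(s-\ii s_0)\Gamma(2-s)}{\Gamma(1+s)}\,e^{J(s)}
\end{equation}
solves Eq.~(\ref{diff}). It has neither zeros nor poles in $0<{\rm Re}\,s<2$, and $|C|$ decays as $e^{-\pi|{\rm Im}\,s|}$. Up to normalization it is the solution of Ref.~\cite{GME}.

The ratio $\tilde y/C$ has period one and at most simple poles at the integers. It grows more slowly than $e^{2\pi|{\rm Im}\,s|}$, so it is a linear combination of $1$ and $\cot\pi s$. We set $f_\infty=1$ and use $C(1)=\Lambda C(0)$ to obtain
\begin{equation}
\tilde y(s)=-(c+\pi\cot\pi s)\,\frac{C(s)}{C(0)},
\label{sol}
\end{equation}
with one free constant $c$. Conversely, the inverse Mellin transform of Eq.~(\ref{sol}) converges absolutely and solves Eq.~(\ref{source}), as a shift of the contour by one shows. We have thus found all bounded solutions.

The constant $c$ follows from Eq.~(\ref{bc}). Since $\lambda$ is even, Eqs.~(\ref{diff}) and (\ref{sol}) give
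\begin{equation*}
\tilde y(1+s)=-\Lambda\Big[\frac1s+c+\frac{C'(0)}{C(0)}\Big]+O(s).
\end{equation*}
This means that $\int_0^Ly\,dx=\Lambda[\ln L-c-C'(0)/C(0)]+o(1)$ for large $L$. In addition, $\int_\epsilon^\infty t^{-2}\sin t\,dt=1-\gamma_E-\ln\epsilon+o(1)$, where $\gamma_E$ is Euler's constant. Together these give, for $\rho\to0$,
\begin{align*}
\beta(\rho)&\propto\frac2\pi\int_0^\infty f\,\frac{\sin q\rho}{q\rho}\,dq\\
&=\frac1\rho+\frac b{R^*}\Big[\ln\frac{\zeta R^*}\rho-c\Big]+o(1),
\end{align*}
with
\begin{equation}
\zeta=\frac{\sqrt3}2\exp\Big[1-\gamma_E-\frac{C'(0)}{C(0)}\Big].
\label{zeta}
\end{equation}
Comparison with Eq.~(\ref{bc}) yields
\begin{equation}
c=\frac{R^*}{bA}+\ln\frac{\zeta R^*}{r_c}.
\label{c}
\end{equation}

For $x\to0$ we move the inversion contour to the left of the imaginary axis. The pole at $s=0$ cancels $f_\infty$. Let $C_+$ be the residue of $C$ at $\ii s_0$, so that the residue at $-\ii s_0$ is its complex conjugate. In Eq.~(\ref{sol}) these two residues are multiplied by $c\mp\ii\pi\coth\pi s_0$. Therefore
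\begin{align*}
f&\propto\cos(s_0\ln x-\arg C_++\theta)+o(1),\\
\cot\theta&=\frac c\pi\tanh\pi s_0 .
\end{align*}
This is the low-momentum form of the $A=0$ solution with $R^*$ replaced by $R^*e^{\theta/s_0}$. Its phase is the three-body boundary condition of the zero-range theory, which determines all resonances with $|a|\gg R^*$ \cite{BH}. Hence $a_-^{(n)}e^{-\ii\eta/s_0}=a_0^{(n)}e^{\theta/s_0}$ for $n\to\infty$. Inserting Eq.~(\ref{c}) gives Eq.~(\ref{exact}) with $\sigma=\pi b\coth\pi s_0$, which is Eq.~(\ref{sigma}).

\end{document}
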